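\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem,hyperref}
\setlist[enumerate]{label=\alph*),ref=\alph*)}
\numberwithin{equation}{section}
\newcommand{\Asup}{\mathcal{A}_{\sup}}
\newcommand{\Anosup}{\mathcal{A}_{no\sup}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\XR}{X^*_{T,R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Optimal stochastic Bihari-LaSalle inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
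\maketitle

\begin{abstract}
We sharpen and extend the stochastic Bihari-LaSalle inequalities of Geiss (2022), in which the drift of a non-negative process is controlled by a function $\eta$ of its running supremum. For every continuous non-decreasing $\eta$ we determine the best possible tail bound in terms of an explicit jump process. We also find the best possible $L^p$ bound, $0<p<1$, whenever $x^{p-1}\eta(x)$ is monotone, and we prove a Bihari-LaSalle estimate in $L^p$ for all concave $\eta$.

For random integrators we obtain an optimal Laplace transform estimate. We disprove a conjecture of Geiss on such integrators and replace it by an integral test.
\end{abstract}

\noindent\textbf{MSC2020 subject classifications:} 60G44, 60E15, 60H10, 34K50

\tableofcontents

\section{Introduction}
This article is about the best possible bounds for a non-negative process $X$ which satisfies
\begin{equation}\label{eq:sup}
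X_t\le\int_{(0,t]}\eta(X^*_{s^-})\dd A_s+M_t+H_t\qquad\text{for all }t\ge0,
\end{equation}
or the stronger inequality
\begin{equation}\label{eq:nosup}
X_t\le\int_{(0,t]}\eta(X_{s^-})\dd A_s+M_t+H_t\qquad\text{for all }t\ge0.
\end{equation}
Here $X^*$ is the running supremum, $\eta$, $A$ and $H$ are non-decreasing, and $M$ is a local martingale on which the bounds must not depend. We begin with the origin of the problem, then review what is known, and finally describe our contribution.

\bigskip
\textbf{Path-dependent SDEs as motivation:} If the coefficients of an SDE with memory obey a one-sided growth condition, It\^o's formula gives \eqref{eq:sup} for the squared norm of the solution, see Section~\ref{sec:app}. A one-sided condition says little about the quadratic variation of $M$. Estimates which are uniform in $M$ are therefore needed.

\bigskip
\textbf{Results in the literature:} For $M=0$ and constant $H=h$, Bihari \cite{Bihari} and LaSalle \cite{LaSalle} give
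\[
X_t\le\Phi_{A_t}(h),\qquad\text{where }\Phi_r(x):=G^{-1}(G(x)+r),\quad G(x):=\int_1^x\frac{\dd u}{\eta(u)}.
\]
The stochastic case with $\eta(x)=x$ goes back to von Renesse and Scheutzow \cite{RS}. It was developed by Scheutzow \cite{S}, Xie and Zhang \cite{XZ} and Mehri and Scheutzow \cite{MS}. Geiss \cite{Convex} found the sharp constants and treated convex $\eta$.

The closest work to ours is Geiss \cite{Concave}. Let $p\in(0,1)$, $\beta=(1-p)^{-1}$, $\alpha_1=(1-p)^{-1/p}$, and let $A$ be deterministic. If
\[
\eta_p(x):=\tfrac{p}{1-p}\,\eta(x^{1/p})\,x^{1-1/p}
\]
is concave and non-decreasing, then by \cite[Theorem 3.1]{Concave} inequality \eqref{eq:sup} implies
\begin{equation}\label{eq:geiss}
\|X_T^*\|_p\le\Phi_{\beta A_T}(\alpha_1\E[H_T]).
\end{equation}
There are variants for predictable $H$ and for \eqref{eq:nosup}. The hypothesis on $\eta_p$ excludes all bounded $\eta$, as well as $\log(1+x)$ and $x^\gamma$ with $\gamma<1-p$. For general $\eta$, \cite[Section 3.3]{Concave} bounds moments of $G(X_T^*)$. For concave $\eta$, random $A$ and constant $H=h$, it is conjectured in \cite[Section 3.2]{Concave} that \eqref{eq:nosup} might imply
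\begin{equation}\label{eq:conj}
\big\|X_T^*/\Phi_{A_T}(c_3h)\big\|_p\le c_4
\end{equation}
with $c_3,c_4$ depending only on $p$, and that a similar estimate might hold under \eqref{eq:sup}.

\bigskip
\textbf{Results of this article:} Let $Z$ be the Markov process which starts at $h/U$ and jumps from $x$ to $x/U$ at rate $\eta(x)/x$, where each $U$ is a new uniform random variable on $(0,1)$. It turns out that $Z$ describes the worst case in \eqref{eq:sup}. The following theorem collects parts of Theorems \ref{thm:concave}, \ref{thm:tail} and \ref{thm:moments}.

\begin{theorem}
Assume \eqref{eq:sup} in the setting of Definition \ref{def:ass}, with $\E[H_T]\le h$ and $A_T\le R$.
\begin{enumerate}
\item For every $\eta$ and $v>0$ we have $\PP[X_T^*\ge v]\le\PP[\sup_{t\le R}\Phi_{R-t}(Z_t)\ge v]$.
\item If $\eta_p$ is non-decreasing, then $\|X_T^*\|_p\le\|Z_R\|_p$. If $\eta_p$ is non-increasing, then $\|X_T^*\|_p\le\alpha_1\Phi_R(h)$.
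\item If $\eta$ is concave, then $\|X^*_T\|_p\le\alpha_1\Phi_{\beta R}(h)$.
\end{enumerate}
The bounds in a) and b) are optimal for each individual $\eta$, $h$, $R$, $v$ and $p$. The constants in c) are sharp.
\end{theorem}

Part b) improves \eqref{eq:geiss}, by an unbounded factor in some cases. Part c) removes the hypothesis on $\eta_p$. For random $A$ and arbitrary $\eta$ we prove the optimal estimate
\[
\E\big[\e^{-\lambda A_T}\one_{\{X_T^*\ge v\}}\big]\le\exp\Big(-\int_h^v\frac{\lambda\dd u}{\eta(u)+\lambda u}\Big),
\]
and its optimal counterpart for \eqref{eq:nosup}. We also show that \eqref{eq:conj} is false, and we determine which correction factors make it true.

We use Burkholder's method of special functions, see \cite{Os}. Our functions are time-dependent versions of those that define the Az\'ema-Yor martingales \cite{AY}. The treatment of predictable $H$ extends Lenglart's inequality \cite{Lenglart} with its sharp constant, see \cite{GS}.

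\section{Notation, assumptions and overview}
All filtrations satisfy the usual conditions.

\subsection{Notation and constants}
\textbf{Constants:} As in \cite{Concave}, $p\in(0,1)$ and
\[
\beta=(1-p)^{-1},\qquad\alpha_1=(1-p)^{-1/p},\qquad\alpha_2=p^{-1}.
\]
\textbf{Quasinorms and suprema:} We write $\|Y\|_p=\E[|Y|^p]^{1/p}$, $X_t^*=\sup_{s\le t}X_s$ and, for $T,R\in(0,\infty)$,
\[
\XR:=X_T^*\,\one_{\{A_T\le R\}}.
\]
For deterministic $A$ and $R=A_T$ this is just $X_T^*$.

\medskip\noindent
\textbf{Functions:} We set $\Phi_r(x)=\infty$ if $x=\infty$ or $G(x)+r\ge G(\infty)$, and $\Phi_r(0)=\Phi_r(0+)$. For $x>0$, $\Phi_r(x)$ is also defined for small negative $r$. Where it is finite, $\partial_r\Phi_r(x)=\eta(\Phi_r(x))$ and $\Phi_r'(x)=\eta(\Phi_r(x))/\eta(x)$. Put
\[
\kappa(x):=\eta(x)/x,\qquad\nu(x):=\eta_p(x^p)=p\beta x^{p-1}\eta(x).
\]
If $\eta$ is concave, then $\kappa$ is non-increasing, and $\Phi_r$ is finite and concave for $r\ge0$.

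\medskip\noindent
\textbf{The comparison process:} Let $h>0$. Let $U_i$ be uniform on $(0,1)$ and $\mathcal E_i$ standard exponential, $i\ge0$, all independent. Define
\[
z_{-1}=h,\qquad z_i=z_{i-1}/U_i,\qquad t_0=0,\qquad t_{i+1}=t_i+\mathcal E_i/\kappa(z_i).
\]
Let $Z_t=z_i$ on $[t_i,t_{i+1})$ and $Z_t=\infty$ for $t\ge\sup_it_i$. The points $z_i$, $i\ge0$, form a Poisson process with intensity $\mathrm du/u$ on $(h,\infty)$. Hence for $v\ge h$ the passage time $\zeta_v:=\inf\{t\mid Z_t\ge v\}=\sum_{i\ge0:\,z_i<v}\mathcal E_i/\kappa(z_i)$ satisfies, by Campbell's formula,
\begin{equation}\label{eq:campbell}
\E[\zeta_v]=G(v)-G(h),\qquad\E[\e^{-\lambda\zeta_v}]=\exp\Big(-\int_h^v\frac{\lambda\dd u}{\eta(u)+\lambda u}\Big),\quad\lambda>0.
\end{equation}

\subsection{Assumptions}
We work in the setting of \cite{Concave}.
\begin{defi}[Assumptions $\Asup$ and $\Anosup$]\label{def:ass}
Suppose that
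\begin{itemize}
\item $\eta:[0,\infty)\to[0,\infty)$ is continuous, non-decreasing and positive on $(0,\infty)$,
\item $X\ge0$ is adapted and right-continuous,
\item $A$ and $H\ge0$ are adapted, c\`adl\`ag and non-decreasing, and $A$ is predictable with $A_0=0$,
\item $M$ is a c\`adl\`ag local martingale with $M_0=0$.
\end{itemize}
Assumption $\Asup$ means that \eqref{eq:sup} holds almost surely. Assumption $\Anosup$ means that $X$ is c\`adl\`ag and \eqref{eq:nosup} holds almost surely.
\end{defi}

We call a bound \emph{optimal} if, for the given $\eta$ and parameters, it equals the supremum of its left-hand side over all $T$ and all $(X,A,H,M)$ satisfying its hypotheses. We state unconditional estimates. They also apply under $\PP[\,\cdot\mid B]$ for $B\in\F_0$.

\subsection{Overview of the results}
Table~\ref{tab} compares our main estimates with those of \cite{Concave}.

\begin{table}[ht]
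\centering\small\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|p{3.2cm}|p{4.3cm}|p{5.5cm}|}\hline
Hypothesis & Geiss \cite{Concave} & This article\\\hline
$\eta$ concave & $L^p$ bound if $\eta_p$ is concave and non-decreasing & $\|\XR\|_p\le\alpha_1\Phi_{\beta R}(h)$\newline Theorem \ref{thm:concave}\\\hline
$\eta_p$ non-decreasing & \eqref{eq:geiss}, if $\eta_p$ is concave & $\|\XR\|_p\le\|Z_R\|_p$, optimal\newline Theorem \ref{thm:moments}\\\hline
$\eta_p$ non-increasing & only constant $\eta_p$ & $\|\XR\|_p\le\alpha_1\Phi_R(h)$, optimal\newline Theorem \ref{thm:moments}\\\hline
$\eta$ arbitrary & moments of $G(X_T^*)$ & optimal tail and Laplace bounds\newline Theorems \ref{thm:tail} and \ref{thm:laplace}\\\hline
$\Anosup$, $\eta$ concave, $A$ random & conjecture \eqref{eq:conj} & disproved; integral test\newline Theorem \ref{thm:conj}\\\hline
\end{tabular}
\caption{Estimates for $\E[H_T]\le h$, under $\Asup$ unless stated otherwise}\label{tab}
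\end{table}

Some questions are not settled here. For non-monotone $\eta_p$, we identify the optimal $L^p$ bound only up to the factors of $2$ in Corollary~\ref{cor:two}. We do not know the best value of the factor $(2-p)^{1/p}$ in Theorem~\ref{thm:concave}. Theorem~\ref{thm:tail} is proved to be optimal only under $\Asup$, and the upper bound in Theorem~\ref{thm:conj} is proved only under $\Anosup$.

\section{Main results: Optimal stochastic Bihari-LaSalle inequalities}
\subsection{Estimates for concave $\eta$}

\begin{theorem}[A stochastic Bihari-LaSalle inequality for all concave $\eta$]\label{thm:concave}
Let $\eta$ be concave.
\begin{enumerate}
\item Under $\Asup$,
\[
\|\XR\|_p\le\begin{cases}
\alpha_1\Phi_{\beta R}(\E[H_T])&\text{if }\E[H_T]<\infty,\\[.3em]
(2-p)^{1/p}\,\alpha_1\Phi_{\beta R}(\alpha_2\|H_T\|_p)&\text{if $H$ is predictable or }\Delta M\ge0.
\end{cases}
\]
In the first estimate the constants $\alpha_1$ and $\beta$ are sharp.
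\item Under $\Anosup$, if $H$ is predictable or $\Delta M\ge0$,
\[
\|\XR\|_p\le2^{1/p-1}\alpha_1\Phi_R(\alpha_2\|H_T\|_p).
\]
The factor $2^{1/p-1}$ is sharp.
\end{enumerate}
\end{theorem}

\begin{remark}[The form of the bounds has to change]
For $\eta\equiv1$ the optimal bound for $\|\XR\|_p$ is $\alpha_1(h+R)$, by Theorem~\ref{thm:moments}. It exceeds $\alpha_1h+\beta R$, so \eqref{eq:geiss} does not extend to all concave $\eta$. Likewise, the factors $(2-p)^{1/p}$ and $2^{1/p-1}$ cannot be replaced by $1$, see Example~\ref{ex:sharp}. If $\eta_p$ is concave and non-decreasing, they are not needed, by \cite[Theorem 3.1]{Concave}.
\end{remark}

\subsection{Estimates for general $\eta$}
Throughout this subsection $h>0$, and $Z$ is the comparison process for this value of $h$.

\begin{theorem}[The optimal tail bound]\label{thm:tail}
Assume $\Asup$ and $\E[H_T]\le h$. Then for all $v>0$
\[
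\PP[\XR\ge v]\le\PP\Big[\sup_{t\le R}\Phi_{R-t}(Z_t)\ge v\Big].
\]
This bound is optimal, even among processes with $A_t=t$, $T=R$ and $H\equiv h$.
\end{theorem}

\begin{corollary}\label{cor:two}
Let $F:[0,\infty]\to[0,\infty]$ be continuous and non-decreasing. The supremum of $\E[F(\XR)]$ under the hypotheses of Theorem~\ref{thm:tail} lies between $\E[F(Z_R)]$ and $2\E[F(Z_{2R})]$.
\end{corollary}

For $p$-th moments we can say more. Write $\M_R(h):=\E[Z_R^p]\in(0,\infty]$.

\begin{theorem}[Optimal moment bounds]\label{thm:moments}
Assume $\Asup$.
\begin{enumerate}
\item If $\E[H_T]\le h$, then
\[
\E[(\XR)^p]\le\begin{cases}\M_R(h)&\text{if $\eta_p$ is non-decreasing},\\ \beta\,\Phi_R(h)^p&\text{if $\eta_p$ is non-increasing}.\end{cases}
\]
Both bounds are optimal, even among processes with $A_t=t$, $T=R$ and $H\equiv h$.
\item Let $\eta_p$ be non-decreasing and $\M_R(x)\le c_0+c_1x^p$ for all $x>0$. If $H$ is predictable or $\Delta M\ge0$, then $\E[(\XR)^p]\le c_0+c_1\alpha_2^p\,\E[H_T^p]$.
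\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with \eqref{eq:geiss}]\label{rmk:compare}
Let $\eta_p$ be concave and non-decreasing. The generator of $Z$ maps $x^p$ to $\eta_p(x^p)$. By Jensen's inequality,
\[
\partial_t\M_t(h)=\E[\eta_p(Z_t^p)]\le\eta_p(\M_t(h)),\qquad\M_0(h)=(\alpha_1h)^p.
\]
Thus $\M_R(h)\le\Phi_{\beta R}(\alpha_1h)^p$. The inequality is strict unless $\eta_p$ is affine on $[h^p,\infty)$. The right-hand side is concave in $h^p$, so b), applied to its tangents, yields the remaining cases of \cite[Theorem 3.1 a)]{Concave}. For $\eta(x)=x$ we get $\M_R(h)=(\alpha_1h\e^{\beta R})^p$, in agreement with the sharp constants of \cite{Convex}.
\end{remark}

\begin{example}
Let $\eta(x)=x^\gamma$ with $0<\gamma<1$, and put $n=1/(1-\gamma)$. By \eqref{eq:campbell}, $\zeta_v/v^{1/n}$ tends in law to a Gamma$(n)$ variable as $h\downarrow0$. The optimal bound for $\E[(\XR)^p]$ therefore tends to
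\[
\beta\,(R/n)^{np}\quad\text{if }\gamma\le1-p,\qquad\quad R^{np}\,\frac{\Gamma(n(1-p))}{\Gamma(n)}\quad\text{if }\gamma\ge1-p.
\]
In the second range \eqref{eq:geiss} gives $(\beta R/n)^{np}$. For $p=1/2$, the ratio of our bound to this one is asymptotic to $\sqrt2\,(\e/4)^{n/2}$ as $n\to\infty$.
\end{example}

\subsection{Estimates for random $A$}
The next theorem needs no integrability of $A$. For $\lambda>0$ define
\[
\eta^\lambda(u):=\eta(u)+\lambda u\quad\text{under }\Asup,\qquad\eta^\lambda(u):=\max_{0\le y\le u}\big(\eta(y)+\lambda(u-y)\big)\quad\text{under }\Anosup.
\]

\begin{theorem}[The optimal Laplace transform bound]\label{thm:laplace}
Assume $\Asup$ or $\Anosup$, and let $\E[H_T]\le h$, $0<h<v$. Then
\[
\E\big[\e^{-\lambda A_T}\one_{\{X_T^*\ge v\}}\big]\le\exp\Big(-\int_h^v\frac{\lambda\dd u}{\eta^\lambda(u)}\Big).
\]
The bound is optimal in both cases.
\end{theorem}

We turn to the conjecture \eqref{eq:conj}. For concave $\eta$ and $h>0$, the function
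\[
\Lambda(y):=\log\big(\kappa(h)/\kappa(y)\big)
\]
is non-decreasing, and $\Lambda(\infty)\in[0,\infty]$.

\begin{theorem}[An integral test for concave $\eta$]\label{thm:conj}
Let $\eta$ be concave and $h>0$. Let $g:[0,\infty)\to(0,1]$ be continuous and non-increasing with $g(0)=1$, and put $N:=1+\int_0^{\Lambda(\infty)}g(s)\dd s\le\infty$. Then
\[
2^{-2-1/p}N\le\sup\Big\|\frac{X_T^*}{\Phi_{A_T}(h)}\,g\big(\Lambda(\Phi_{A_T}(h))\big)\Big\|_p\le\alpha_1N,
\]
where the supremum is over all $T$ and all processes satisfying $\Anosup$ with $H\equiv h$.
\end{theorem}

\begin{remark}[The conjecture is false]
Take $g\equiv1$, and note that $\Phi_r(c_3h)\le(c_3\vee1)\Phi_r(h)$ by concavity. We see that \eqref{eq:conj} fails for all $c_3,c_4$ whenever $\eta(x)/x\to0$ as $x\to\infty$. It holds for all $h$, with constants depending on $p$ and $\eta$, if and only if $\eta(x)/x$ is bounded above and bounded away from $0$.

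The counterexamples include $\eta(x)=x^\gamma$, $1-p\le\gamma<1$, for which $\eta_p$ is concave and non-decreasing. For these $\eta$ we have $\Phi_{cr}\le c^{1/(1-\gamma)}\Phi_r$ for $c\ge1$. So no multiple of $A_T$ repairs \eqref{eq:conj}, and the variant for $\Asup$ fails too.

On the other hand $\Lambda(y)\le\log(y/h)$ for $y\ge h$. The choice $g(s)=(1+s)^{-1-\eps}$ shows that a logarithmic correction suffices for every concave $\eta$ under $\Anosup$. The estimate in \cite[Corollary 3.8]{Concave} loses a power of $\Phi_{A_T}$.
\end{remark}

\section{Application: Tails of solutions to path-dependent SDEs}\label{sec:app}
Let $Y$ be a continuous solution of $\mathrm dY_t=b(t,Y)\dd t+\sigma(t,Y)\dd B_t$, $Y_0=y_0\in\mathbb R^d$, where $B$ is a Brownian motion and the coefficients are non-anticipating. Suppose that
\[
2\langle y(t),b(t,y)\rangle+|\sigma(t,y)|_F^2\le K_t\,\eta\Big(\e+\sup_{s\le t}|y(s)|^2\Big)
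\]
for all continuous paths $y$, with $K\ge0$ progressively measurable and pathwise locally integrable. By It\^o's formula, $X=\e+|Y|^2$ satisfies $\Asup$ with $A_t=\int_0^tK_s\dd s$ and $H\equiv h=\e+|y_0|^2$.

\begin{corollary}
If $\eta(x)=x\log x$ for $x\ge\e$, then $\PP[X_T^*\ge v,\ A_T\le R]\le h\,v^{-\exp(-R-1)}$ for all $v>h$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:laplace}, the probability is at most
\[
\e^{\lambda R}\Big(\frac{\lambda+\log h}{\lambda+\log v}\Big)^\lambda\le h\,\e^{\lambda R}\Big(\frac{\lambda}{\log v}\Big)^{\lambda}.
\]
Choose $\lambda=\e^{-R-1}\log v$.
\end{proof}
For comparison, \cite[Theorem 3.1]{Convex} and Markov's inequality give the tail exponent $p\e^{-\beta R}$. This is at most $\e^{-R-1}/R$ for every $p$.

\section{Proofs}
\subsection{Reductions}\label{sec:red}
The following reductions apply to all upper bounds.

\emph{We may assume $X_T^*<\infty$.} Stop all processes at $\sigma_n:=\inf\{t\mid X_t>n\}$, and let $n\to\infty$ at the end.

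\emph{We may assume $A_T\le R$.} Let $\chi_t=\one_{\{A_t\le R\}}$, which is predictable, and $\rho=\inf\{t\mid A_t>R\}$. Replace $X_t$, $A$, $M$ by $X_{t\wedge\rho}\chi_{t\wedge\rho}$, $\int\chi\dd A$, $\int\chi\dd M$. If $\chi_\rho=1$, this stops the three processes at $\rho$. If $\chi_\rho=0$, then from time $\rho$ on the left-hand side of \eqref{eq:sup} or \eqref{eq:nosup} is $0$. The right-hand side is then at least its former left limit at $\rho$, which is non-negative. So all hypotheses persist, and on $\{A_T\le R\}$ nothing changes up to time $T$. In Theorems \ref{thm:laplace} and \ref{thm:conj} we let $R\to\infty$ at the end.

\emph{Smoothing $\eta$.} The functions $n\int_1^{1+1/n}\eta(sx)\dd s$ are $C^1$ on $(0,\infty)$ and decrease to $\eta$ locally uniformly. They inherit monotonicity and concavity of $\eta$, as well as monotonicity of $\eta_p$. The corresponding flows converge to $\Phi$.

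\subsection{A verification lemma}
Fix $R'>R$. In what follows, $x$, $m$ and $\tau$ stand for $X_t$, $X_t^*$ and $R-A_t$.

\begin{defi}
A Borel function $W:[0,\infty)^2\times[0,R']\to[0,\infty)$ is \emph{admissible} if:
\begin{itemize}
\item[(W1)] $W$ is concave in $x$, non-decreasing in $x$ and in $m$, and $W(x,m,\tau)=W(x,m\vee x,\tau)$.
\item[(W2)] $W(x+\xi\delta,m,\tau-\delta)\le W(x,m,\tau)$ for all $0\le\delta\le\tau$ and $0\le\xi\le\eta(m\vee x)$. Under $\Anosup$ this is only required for $0\le\xi\le\eta(x)$.
\end{itemize}
\end{defi}
Taking $\xi=0$ shows that $W$ is non-decreasing in $\tau$. Put $W_+(x):=\lim_{\eps\downarrow0}W(x+2\eps,0,R+\eps)$.

\begin{lemma}\label{lem:ver}
Assume $\Asup$ or $\Anosup$, with $A_T\le R$ and $X_T^*<\infty$. Let $W$ be admissible, let $\sigma\le T$ be a stopping time, and write $W_\sigma=W(X_\sigma,X_\sigma^*,R-A_\sigma)$.
\begin{enumerate}
\item If $\E[H_T]\le h$, then $\E[W_\sigma]\le W_+(h)$.
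\item Let $H$ be predictable or $\Delta M\ge0$. Let $Q$ be a concave function on $[0,\infty)$ with $Q(0)=0$ and $Q(x)\le c_0+c_1x^p$, where $c_1>0$. Suppose that $Q(x)-W(x,m,\tau)$ is non-decreasing in $x$ for all $m,\tau$. Then
\[
\E[W_\sigma]\le W_+(0)+c_0+c_1\alpha_2^p\,\E[H_T^p].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\xi_s$ for the integrand in \eqref{eq:sup} or \eqref{eq:nosup}. We first define a semimartingale $Y\ge X$, a non-decreasing process $K$ and a function $\widetilde W(x,m,\tau,k)$.

\textbf{Step 1: Preparation for a).} Let $C_t=\E[H_T\mid\F_t]\ge H_t$, $t\le T$. Replace $M$ by $M+C-C_0$, and set $Y=C_0+\int\xi\dd A+M$, $K=0$ and $\widetilde W=W$.

\textbf{Step 2: Preparation for b).} Assume $\E[H_T^p]<\infty$, and set $Y=H+\int\xi\dd A+M$ and $K=H$. For $q\in(0,\infty]$, with $\infty\cdot0=0$, define
\[
W^q(x,m,\tau)=\sup_{y\ge0}\big(W(x+y,m,\tau)-qy\big),\qquad Q^*(q)=\sup_{y\ge0}\big(Q(y)-qy\big).
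\]
These are finite, and $W^q$ inherits (W1) and (W2). We suppress $m,\tau$. For $q'\le q$ and $y_1,y_2\ge0$,
\[
W(x+y_1)-q'y_1+Q(y_2)-qy_2\le W(x+\underline y)-q\underline y+Q(\overline y)-q'\overline y,
\]
where $\underline y=y_1\wedge y_2$ and $\overline y=y_1\vee y_2$. If $y_1\le y_2$, this follows from $q'\le q$. If $y_1>y_2$, it follows from $W(x+y_1)-W(x+y_2)\le Q(x+y_1)-Q(x+y_2)\le Q(y_1)-Q(y_2)$. Taking suprema, and using $W^{q'}(x+\delta)\le W^{q'}(x)+q'\delta$, we get
\begin{equation}\label{eq:swap}
W^{q'}(x+\delta)-Q^*(q')\le W^q(x)-Q^*(q)+q'\delta.
\end{equation}
Now let $q(k)=pc_1(k/p)^{p-1}$ and
\[
\widetilde W(x,m,\tau,k)=W^{q(k)}(x,m,\tau)-Q^*(q(k))-\int_0^kq(s)\dd s.
\]
For $k=0$ this equals $W$. Since $q$ is decreasing, \eqref{eq:swap} gives
\begin{equation}\tag{W3}
\widetilde W(x+\delta,m,\tau,k+\delta)\le\widetilde W(x,m,\tau,k),\qquad\delta\ge0.
\end{equation}
In particular $\widetilde W$ is non-increasing in $k$. Moreover $Q^*(q(k))\le c_0+(1-p)c_1(k/p)^p$ and $\int_0^kq=pc_1(k/p)^p$. Hence
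\begin{equation}\label{eq:lower}
\widetilde W(x,m,\tau,k)\ge W(x,m,\tau)-c_0-c_1(k/p)^p.
\end{equation}

\textbf{Step 3: Smoothing.} Let $0<\eps<R'-R$. Let $w(P)$ be the average of $\widetilde W(P+P')$ against a smooth probability density in $P'$ with compact support in $(\eps,2\eps)\times(0,\eps)^3$. Then $w$ is smooth near $[0,\infty)^2\times[0,R]\times[0,\infty)$. It satisfies (W1), because the shift in $x$ exceeds the shift in $m$. It satisfies (W2), because $\eta$ is non-decreasing. In case b) it satisfies (W3).

\textbf{Step 4: It\^o's formula.} Let $S=Y^*$ and $P_t=(Y_t,S_t,R-A_t,K_t)$. With derivatives evaluated at $P_{s^-}$, and a superscript $c$ for continuous parts,
\begin{align*}
w(P_t)-w(P_0)={}&\int_0^tw_x\dd M+\int_0^t(\xi w_x-w_\tau)\dd A^c+\int_0^t(w_x+w_k)\dd K^c+\int_0^tw_m\dd S^c\\
&+\frac12\int_0^tw_{xx}\dd[M]^c+\sum_{s\le t}\big(w(P_s)-w(P_{s^-})-w_x\Delta M_s\big).
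\end{align*}
We have $\xi_s\le\eta(S_{s^-})$, and $\xi_s\le\eta(Y_{s^-})$ under $\Anosup$. So the integrals against $A^c$, $K^c$ and $[M]^c$ are non-positive by (W2), (W3) and concavity. The measure $\mathrm dS^c$ is carried by $\{Y_{s^-}=S_{s^-}\}$, where $w_m=0$.

For the jumps, define the predictable process
\[
\hat P_s=\begin{cases}(Y_{s^-}+\xi_s\Delta A_s+\Delta K_s,\ S_{s^-},\ R-A_s,\ K_s)&\text{if $K$ is predictable},\\
(Y_{s^-}+\xi_s\Delta A_s,\ S_{s^-},\ R-A_s,\ K_{s^-})&\text{otherwise (then }\Delta M\ge0).\end{cases}
\]
In both cases the first coordinate of $\hat P_s+(\Delta M_s,0,0,0)$ is non-negative, and
\[
w(P_s)\le w\big(\hat P_s+(\Delta M_s,0,0,0)\big)\le w(\hat P_s)+w_x(\hat P_s)\Delta M_s\le w(P_{s^-})+w_x(\hat P_s)\Delta M_s.
\]
The first step uses (W1) to replace $S_s$ by $S_{s^-}$, and also (W3) in the second case. The other two steps use concavity, and then (W3) and (W2).

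Let $V_t=\sum_{s\le t}(w_x(\hat P_s)-w_x(P_{s^-}))$. This process is predictable, and it has finite variation because $w_x$ is locally Lipschitz. Hence $[V,M]=\sum\Delta V\Delta M$ is a local martingale by Yoeurp's lemma \cite[Proposition I.4.49]{JS}. We have shown that
\[
w(P_t)\le w(P_0)+\int_0^tw_x\dd M+[V,M]_t.
\]

\textbf{Step 5: Expectations.} In case a), $w(P_0)=w(C_0,0,R,0)$, and Jensen's inequality gives $\E[w(P_0)]\le W(h+2\eps,0,R+\eps)$. Also $w\ge W\ge0$.

In case b), (W1) and (W3) give $w(P_0)\le w(0,0,R,0)\le W(2\eps,0,R+\eps)$. By \eqref{eq:lower}, $w\ge W-c_0-c_1((k+\eps)/p)^p$.

In both cases the local martingale from Step 4 is bounded below on $[0,T]$ by an integrable random variable. So $\E[w(P_\sigma)]\le\E[w(P_0)]$. Use $X\le Y$, $X^*\le S$ and $K_\sigma\le H_T$, and let $\eps\downarrow0$.
\end{proof}

Under $\Asup$ we obtain admissible functions from the tangents of a concave function.

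\begin{lemma}\label{lem:AY}
Let $m_0>0$. Let $D(m,\tau)$ be concave and non-decreasing in $m\ge m_0$, with $D,D_m,D_\tau,D_{m\tau}$ continuous and $D\ge mD_m$. Suppose that
\begin{equation}\label{eq:HJB}
D_\tau+(x-m)D_{m\tau}\ge\eta(m)D_m\qquad\text{for }0\le x\le m.
\end{equation}
With $\bar m=m\vee x\vee m_0$, the function
\[
W(x,m,\tau)=D(\bar m,\tau)+(x-\bar m)D_m(\bar m,\tau)
\]
is admissible under $\Asup$. Moreover, $W_x=D_m(\bar m,\tau)$ and $W_+(x)=D(x,R)$ for $x\ge m_0$.
\end{lemma}
\begin{proof}
Property (W1) follows from concavity of $D$. For fixed $m$, $W$ is $C^1$ in $(x,\tau)$, and \eqref{eq:HJB} says $W_\tau\ge\eta(\bar m)W_x$. As $\bar m$ does not decrease along the segment in (W2), that property follows.
\end{proof}

\subsection{Nearly extremal processes}\label{sec:ext}
For uniform $U$, the process $m(1-t)^{-1}\one_{\{t<1-U\}}$, $0\le t\le1$, is a local martingale in its own filtration. It rises continuously from $m$, has supremum $m/U$, and ends at $0$. After rescaling time, we call it a \emph{gamble from $m$} of duration $\eps$. Note that $\E[(m/U)^p]=\beta m^p$.

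We build a process $X^\eps$ from the variables $U_i,\mathcal E_i$ which define $Z$. For $i=0,1,\dots$ in turn, it makes a gamble of duration $\eps$ from $z_{i-1}$ with supremum $z_i$. It then waits at $0$ for the time $\mathcal E_i/\kappa(z_i)$, and jumps to $z_i$. While it waits, its running supremum is $z_i$, and the compensator of the jump grows at rate $z_i\kappa(z_i)=\eta(z_i)$. Thus, in its own filtration,
\[
X^\eps_t=h+\int_0^t\eta\big((X^\eps)^*_{s^-}\big)\one_{\{\text{waiting at time }s\}}\dd s+M_t
\]
for a local martingale $M$. So $\Asup$ holds with $A_t=t$ and $H\equiv h$.

The gamble with supremum $z_i$ starts at time $t_i+i\eps$. Therefore, almost surely as $\eps\downarrow0$,
\begin{equation}\label{eq:limit}
(X^\eps)^*_R\to Z_R\qquad\text{and}\qquad\inf\{t\mid X_t^\eps\ge v\}\to\zeta_v.
\end{equation}

\subsection{Proofs for concave $\eta$ (Theorem \ref{thm:concave})}
We may assume $\eta\in C^1(0,\infty)$.

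\begin{proof}[Proof of a)]
Let $D(m,\tau)=\beta\Phi_{\beta\tau}(m)^p$, which is concave and increasing in $m$. With $y=\Phi_{\beta\tau}(m)\ge m$ we compute
\[
D_m=\frac{\nu(y)}{\eta(m)},\qquad D_\tau=\beta\nu(y),\qquad mD_{m\tau}=\beta\,y\nu'(y)\,\frac{\kappa(y)}{\kappa(m)}.
\]
Concavity of $\eta$ gives $y\nu'(y)\le p\nu(y)$ and $\kappa(y)\le\kappa(m)$. Hence, for $0\le x\le m$,
\[
D_\tau+(x-m)D_{m\tau}\ge(1-p)\beta\nu(y)=\eta(m)D_m.
\]
Also $D-mD_m\ge(1-p)D\ge m^p$. So Lemma~\ref{lem:AY} gives an admissible $W$ with $W\ge m^p$. Lemma~\ref{lem:ver} a), with $m_0=h\downarrow\E[H_T]$, proves the first estimate. Its constants are sharp by Theorem~\ref{thm:moments} and Remark~\ref{rmk:compare}.

For the second estimate take $m_0=u>\alpha_2\|H_T\|_p$. Since $\Phi_r(m)\ge m\Phi_r'(m)$, and $\Phi_r'(m)$ is non-decreasing in $r$ and non-increasing in $m$,
\[
W_x=D_m(\bar m,\tau)\le p\beta\,\Phi'_{\beta\tau}(\bar m)^p\,\bar m^{p-1}\le p\beta\,\Phi'_{\beta R'}(u)^p\,x^{p-1}.
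\]
Apply Lemma~\ref{lem:ver} b) with $Q(x)=\beta\Phi'_{\beta R'}(u)^px^p$ and let $R'\downarrow R$. Put $s=u\Phi'_{\beta R}(u)/\Phi_{\beta R}(u)\in(0,1]$. Then $W_+(0)=(1-ps)\beta\Phi_{\beta R}(u)^p$, so
\[
\E[(\XR)^p]\le(1-ps+s^p)\,\beta\Phi_{\beta R}(u)^p\le(2-p)\,\beta\Phi_{\beta R}(u)^p.
\]
Finally let $u\downarrow\alpha_2\|H_T\|_p$.
\end{proof}

\begin{proof}[Proof of b)]
Let $u>\alpha_2\|H_T\|_p$ and $y=y_\tau=\Phi_{R-\tau}(u)$, with $R'-R$ small. The tangent to $\Phi_\tau$ at $y$ is
\[
\ell_\tau(x)=\Phi_R(u)+\ell'_\tau\,(x-y),\qquad\ell_\tau'=\eta(\Phi_R(u))/\eta(y).
\]
By concavity, $\ell_\tau(x)\ge x$ for $x\ge0$, and
\[
\partial_\tau\ell_\tau(x)=\ell_\tau'\,\big(\eta(y)+\eta'(y)(x-y)\big)\ge\ell_\tau'\,\eta(x).
\]
Hence, with $\hat m=m\vee\ell_\tau(x)$, the function
\[
W(x,m,\tau)=\hat m^p+p\beta\,\ell_\tau(x)\,\hat m^{p-1}\qquad(W=0\text{ if }\hat m=0)
\]
is admissible under $\Anosup$. It satisfies $W\ge m^p$ and $W_+(0)=\beta\ell_R(0)^p$. Since $\hat m\ge\ell'_\tau x$, we also have $W_x\le p\beta(\ell'_{R'})^px^{p-1}$. Lemma~\ref{lem:ver} b) and $R'\downarrow R$ give
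\[
\E[(\XR)^p]\le\beta\big(\ell_R(0)^p+(u\ell_R')^p\big)\le2^{1-p}\beta\big(\ell_R(0)+u\ell_R'\big)^p=2^{1-p}\beta\,\Phi_R(u)^p.
\]
Let $u\downarrow\alpha_2\|H_T\|_p$. Sharpness is shown in Example~\ref{ex:sharp}.
\end{proof}

\subsection{Proofs for general $\eta$ (Theorems \ref{thm:tail} and \ref{thm:moments})}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
We may assume $v>h$. Define
\[
\theta(u)=\int_{u\wedge v}^v\frac{\dd s}{\eta(s)},\qquad\psi(\tau)=\min\{u\ge h\mid\theta(u)\le\tau\},\qquad\Theta=\min_{i\ge0}\big(t_i+\theta(z_i)\big).
\]
Only the indices up to the first one with $z_i\ge v$ matter in $\Theta$. The right-hand side of the theorem equals $\PP[\Theta\le R]$. If $R\ge\theta(h)$, it equals $1$, and it is attained by $X_t=\Phi_t(h)\wedge v$. So let $R<\theta(h)$. Under the smoothing of Section~\ref{sec:red}, the corresponding variables $\Theta_n$ increase to $\Theta$. For the upper bound we may thus assume $\eta\in C^1$. Note that $\psi(0)=v$ and $\psi'=-\eta(\psi)$ on $[0,\theta(h)]$.

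\textbf{Step 1: The special function.} On the compact set $\{h\le m\le v,\ 0\le\tau\le\theta(m)\}$ consider the linear Volterra equation
\[
j(m,\tau)=\eta'(m)\e^{-\kappa(m)\tau}\Big(\frac1v+\int_0^\tau\e^{\kappa(m)s}c(m,s)\dd s\Big),\qquad c(m,s):=\int_m^{\psi(s)}\frac{j(u,s)}u\dd u.
\]
Picard iteration gives a continuous solution. Since $\eta'\ge0$, it satisfies $j\ge0$ and $c\ge0$. Put
\[
b=\frac1v+\int_0^\tau c(m,s)\dd s,\qquad a=\eta(m)\int_0^\tau b(m,s)\dd s,\qquad D=a+mb.
\]
Then $mb_m=-\int_0^\tau j\dd s$. The functions $(\eta b)_m$ and $j$ both equal $\eta'/v$ at $\tau=0$, and both have $\tau$-derivative $\eta'c-\kappa j$. So they coincide, and $a_m=\int_0^\tau j\dd s=-mb_m$.

Consequently $D_m=b$ is positive and non-increasing in $m$, and
\[
D_\tau+(x-m)D_{m\tau}=\eta b+xc\ge\eta D_m.
\]
Along the boundary, $\frac{\mathrm d}{\mathrm d\tau}D(\psi(\tau),\tau)=\psi(\tau)\,c(\psi(\tau),\tau)=0$. Hence $D(\psi(\tau),\tau)=D(v,0)=1$.

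\textbf{Step 2: The upper bound.} With $\bar m=m\vee x\vee h$, let
\[
W(x,m,\tau)=\begin{cases}a(\bar m,\tau)+xb(\bar m,\tau)&\text{if }\bar m<\psi(\tau),\\1&\text{otherwise}.\end{cases}
\]
By Step 1, $0\le W\le1$ and (W1) holds. Property (W2) is trivial if $\bar m\ge\psi(\tau)$. If $\bar m<\psi(\tau)$, then
\[
\bar m+\xi\delta<\psi(\tau)+\eta(\psi(\tau))\delta\le\psi(\tau-\delta).
\]
So the segment in (W2) stays below the boundary, and the proof of Lemma~\ref{lem:AY} applies. Since $W=1$ for $m\ge v$, Lemma~\ref{lem:ver} a) gives $\PP[\XR\ge v]\le D(h,R)$.

\textbf{Step 3: Identification.} Let $\tilde a(m,\tau)$ equal $a(m,\tau)$ for $m<\psi(\tau)$ and $1$ otherwise. Integrating $(D/m)_m=-a/m^2$ from $m$ to $\psi(\tau)$ gives
\[
D(m,\tau)=\E[\tilde a(m/U,\tau)],\qquad m<\psi(\tau).
\]
Below the boundary, the generator of $Z$ therefore maps $\tilde a$ to $\kappa(D-a)=\eta b=a_\tau$. Stop $\tilde a(Z_t,R-t)$ at the first time at which $Z_t\ge\psi(R-t)$. This can only be one of the $t_i$, because $\psi(R-t)$ increases in $t$. The stopped process is a bounded martingale on $[0,R]$. Its initial mean is $D(h,R)$ and its final value is $\one_{\{\Theta\le R\}}$. Hence $D(h,R)=\PP[\Theta\le R]$.

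\textbf{Step 4: Optimality.} Here $\eta$ is arbitrary. Follow $X^\eps$ until the first time $\rho$ with $\rho+\theta(X^\eps_\rho)\le R$. From then on freeze $M$, and follow the flow $\Phi$ until the process is at least $v$. The resulting process satisfies $\Asup$ with $A_t=t$ and $H\equiv h$. It reaches $v$ by time $R$ whenever $\rho\le R$.

If $t_i+\theta(z_i)<R$ for some $i$, then $\rho\le R$ for all small $\eps$. So the lower limit of the probability of reaching $v$ is at least $\PP[\Theta<R]$. Finally $\PP[\Theta=R]=0$. Indeed, $\theta(z_0)$ has no atom at $R>0$, and for $i\ge1$ the time $t_i$ has a density given the sequence $(z_l)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:two}]
The lower bound follows from \eqref{eq:limit} and Fatou's lemma. For the upper bound it suffices to show $\PP[\Theta\le R]\le2\PP[Z_{2R}\ge v]$ for $v>h$.

Condition on $i$ being the first index with $t_i+\theta(z_i)\le R$, and on $t_i,z_0,\dots,z_{i-1}$. Since $z_{i-1}\le\psi(R-t_i)$, the conditional law of $z_i$ is that of $\psi(R-t_i)/U$. By \eqref{eq:campbell}, the further time which $Z$ needs to reach $v$ has conditional mean $\theta(\psi(R-t_i))\le R-t_i$. By Markov's inequality, it is at most $2(R-t_i)$ with conditional probability at least $1/2$.
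\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moments}]
\textbf{Non-increasing $\eta_p$:} We may assume $\eta\in C^1$. Since $\nu$ is non-increasing, $\eta(x)=O(x^{1-p})$ at infinity, so $\Phi$ is finite. Let $D=\beta\Phi_\tau(m)^p$. Then $D_\tau=\nu(\Phi_\tau(m))=\eta(m)D_m$. So $D_m$ is non-increasing in $m$, and $D_{m\tau}\le0$. This gives \eqref{eq:HJB}. By \eqref{eq:HJB} at $x=0$, the function $D-mD_m$ is non-decreasing in $\tau$, hence at least $m^p$. Lemmas \ref{lem:AY} and \ref{lem:ver} a) give the bound. For optimality, follow $\Phi_t(h)$ up to time $R-\eps$ and then make a gamble of duration $\eps$.

\textbf{Non-decreasing $\eta_p$:} Optimality follows from \eqref{eq:limit} and Fatou's lemma. For the upper bounds, stop at $\sigma_n$ and replace $\eta(x)$ by $\eta(x)\wedge\eta(n)(x/n)^{1-p}$. This does not change $\eta$ on $[0,n]$, and it can only slow down $Z$. So we may assume that $\nu$ is bounded. Then $\kappa\le\bar\kappa$ on $[m_0,\infty)$ for some constant $\bar\kappa$.

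On $[m_0,\infty)$ the generator of $Z$ is
\[
Lf(m)=\kappa(m)\big(\E[f(m/U)]-f(m)\big)=\bar\kappa(\Pi-1)f(m),
\]
where $\Pi$ is a Markov kernel. The probability $\Pi(m,(u,\infty))$ equals $\eta(m)/(\bar\kappa u)$ for $m\le u$, and $1$ for $m>u$. It is non-decreasing in $m$. Hence $\Pi$ and $\e^{\tau L}$ preserve the class of bounded, continuous, non-decreasing functions.

Let $a(m,\tau)=\E[Z_\tau^p\mid Z_0=m]$ and $D(m,\tau)=\E[a(m/U,\tau)]=\M_\tau(m)$. Since $Lx^p=\nu$,
\[
a(m,\tau)=m^p+\int_0^\tau\e^{sL}\nu(m)\dd s.
\]
Thus both $a$ and $a_\tau$ are non-decreasing in $m$. From $D=m\int_m^\infty a(u,\tau)u^{-2}\dd u$ we obtain
\[
D-mD_m=a\ge m^p,\qquad D_m=\int_m^\infty\frac{a(\mathrm du,\tau)}u,\qquad mD_{m\tau}=\E[a_\tau(m/U,\tau)]-a_\tau(m,\tau)\ge0.
\]
In particular $D$ is concave and non-decreasing in $m$. The backward equation reads $a_\tau=\kappa(D-a)=\eta D_m$. So the left-hand side of \eqref{eq:HJB} is $a_\tau+xD_{m\tau}\ge\eta D_m$. Lemma~\ref{lem:AY} gives an admissible $W\ge m^p$, and Lemma~\ref{lem:ver} a) with $m_0=h$ proves a).

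For b), let $Q(x)=W(x,0,R')-W(0,0,R')$. Since $D_{m\tau}\ge0$, we have $W_x\le Q'$. Moreover $W_+(0)\le W(0,0,R')$ and
\[
W(x,0,R')\le D(x\vee m_0,R')\le c_0+c_1m_0^p+(R'-R)\sup\nu+c_1x^p.
\]
Apply Lemma~\ref{lem:ver} b), and let $R'\downarrow R$ and $m_0\downarrow0$.
\end{proof}

\subsection{Proofs for random $A$ (Theorems \ref{thm:laplace} and \ref{thm:conj})}

\begin{proof}[Proof of Theorem \ref{thm:laplace}]
Let $\varphi(x)=\exp(\int_h^x\lambda\dd u/\eta^\lambda(u))$ and $\varphi(0)=\varphi(0+)$. In both cases $\eta^\lambda(u)-\lambda u$ is continuous and non-decreasing. Hence, in the sense of measures,
\[
\mathrm d\log\varphi'=(\lambda\dd u-\mathrm d\eta^\lambda)/\eta^\lambda\le0,
\]
and $\varphi$ is concave.

Under $\Asup$ we have $\lambda(\varphi-m\varphi')=\eta\varphi'$. So Lemma~\ref{lem:AY} applies to $D=\e^{-\lambda(R-\tau)}\varphi(m)$ with $m_0=h$. Under $\Anosup$ we have $\eta\varphi'\le\lambda\varphi$, so $W=\e^{-\lambda(R-\tau)}\varphi(x)$ is admissible. In both cases $W=\e^{-\lambda(R-\tau)}\varphi(x)$ when $x\ge m\vee h$, and $W_+(h)=1$.

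For $h<v'<v$, apply Lemma~\ref{lem:ver} a) with $\sigma=T\wedge\inf\{t\mid X_t>v'\}$. This gives $\varphi(v')\,\E[\e^{-\lambda A_T}\one_{\{X_T^*\ge v\}}]\le1$. Let $v'\uparrow v$.

\textbf{Optimality under $\Asup$:} Stop $X^\eps$ and $A_t=t$ when $X^\eps$ reaches $v$. Let $T\to\infty$ and $\eps\downarrow0$, and use \eqref{eq:limit} and \eqref{eq:campbell}.

\textbf{Optimality under $\Anosup$:} Let $\mu(x)=\max_{y\le x}(\eta(y)-\lambda y)$, so that $\eta^\lambda(x)=\mu(x)+\lambda x$. Take a partition $h=x_0<\dots<x_n=v$. For $i<n$ let $y_i$ be the smallest maximizer in $\mu(x_i)$, and let $y_n=v$. Call these points levels.

Let $X$ jump from a level $y<v$ to the next higher level $y'$ at rate $\eta(y)/(y'-y)$. Let $X_0$ have mean $h$ and take values in the two consecutive levels $y\le h<y'$. With $\sigma$ the hitting time of $v$, assumption $\Anosup$ holds for $H\equiv X_0$ and $A_t=t\wedge\sigma$.

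A passage from $y$ to $y'$ contributes to $\E[\e^{-\lambda\sigma}]$ the factor $\eta(y)/(\eta(y)+\lambda(y'-y))$. For the initial interval, the factor is $(\eta(y)+\lambda(h-y))/(\eta(y)+\lambda(y'-y))$. With $y(x)$ the largest level not exceeding $x$, we get
\[
\E[\e^{-\lambda\sigma}]=\exp\Big(-\int_h^v\frac{\lambda\dd x}{\eta(y(x))+\lambda(x-y(x))}\Big).
\]
For $y_i\le x<y_{i+1}$ the denominator is $\mu(x_i)+\lambda x$, and $\mu(x_i)\le\mu(x)\le\mu(x_{i+1})$. So it tends to $\eta^\lambda(x)$ uniformly as the mesh tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conj}]
Let $y_r=\Phi_r(h)$ and $\Lambda_r=\Lambda(y_r)$. The function $r\mapsto\Lambda_r$ is locally Lipschitz, with $\dot\Lambda_r=\kappa(y_r)-\eta'(y_r)\ge0$ almost everywhere.

\textbf{Upper bound:} Assume $N<\infty$, and extend $g$ by $1$ to negative arguments. With $r=R-\tau$ and $R'-R$ small, put
\[
W(x,m,\tau)=g(\Lambda_r)\frac{x}{y_r}+\int_{\Lambda_r}^{\Lambda(\infty)}g(s)\dd s.
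\]
Along a path with $x\ge0$ and $\dot x\le\eta(x)\le\eta(y_r)+\eta'(y_r)(x-y_r)$ we have
\[
\frac{\mathrm d}{\mathrm dr}\frac{x}{y_r}\le\big(\kappa(y_r)-\eta'(y_r)\big)\Big(1-\frac{x}{y_r}\Big)\le\dot\Lambda_r.
\]
As $g(\Lambda_r)$ is non-increasing, $W$ is admissible under $\Anosup$, and $W_+(h)=N$.

Let $\Xi=\sup_{t\le T}g(\Lambda_{A_t})X_t/y_{A_t}$. Apply Lemma~\ref{lem:ver} a) at the first time at which the process inside this supremum exceeds $u$. We get $\PP[\Xi>u]\le N/u$, and integration gives $\|\Xi\|_p\le\alpha_1N$. Since $g(\Lambda_r)/y_r$ is non-increasing, $\Xi$ dominates the random variable in the theorem.

\textbf{Lower bound:} The example $X\equiv h$, $A=M=0$ covers $N\le4$. Otherwise let $K=N/4$ if $N<\infty$, and let $K>0$ be arbitrary if $N=\infty$. Let $\rho$ be a random time with hazard rate
\[
\pi_t=\frac{g(\Lambda_t)}{\e K}\big(\kappa(y_t/\e)-\kappa(y_t)\big)\ge0.
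\]
Put $X_t=y_t/\e$ for $t<\rho$. At time $\rho$, let $X$ jump up by $Ky_\rho/g(\Lambda_\rho)$, and keep it constant afterwards. Before $\rho$, the compensator of $X$ grows at rate
\[
\eta(y_t)/\e+\pi_tKy_t/g(\Lambda_t)=\eta(y_t/\e).
\]
So $\Anosup$ holds with $A_t=t\wedge\rho$ and $H\equiv h$. On $\{\rho\le T\}$, the random variable in the theorem is at least $K$.

We substitute $y=y_t$, and use $\e^s-1\ge s$, Fubini's theorem and $\Lambda(\e u)\le\Lambda(u)+1$:
\begin{align*}
\e K\int_0^\infty\pi_t\dd t&\ge\int_h^\infty g(\Lambda(y))\big(\Lambda(y)-\Lambda(y/\e)\big)\frac{\dd y}y\ge\int_h^\infty\int_u^{\e u}g(\Lambda(y))\frac{\dd y}{y}\dd\Lambda(u)\\
&\ge\int_0^{\Lambda(\infty)}g(s+1)\dd s\ge N-2\ge N/2.
\end{align*}
Thus $\int_0^\infty\pi_t\dd t\ge2/\e>\log2$, and $\PP[\rho\le T]>1/2$ for large $T$. The supremum is therefore at least $2^{-1/p}K$.
\end{proof}

\section{Appendix}
\subsection{Counterexample: The additional factors in Theorem \ref{thm:concave}}
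\begin{example}\label{ex:sharp}
We start from the example of Geiss and Scheutzow \cite{GS}. Let $\mathcal E$ be standard exponential. Let $X$ jump from $0$ to $\e^{\mathcal E/p}$ at time $\mathcal E$ if $\mathcal E\le n$, and make a gamble from $X_n$ at time $n$. Put $H_t=\int_0^{t\wedge\mathcal E\wedge n}\e^{s/p}\dd s$. Then $X-H$ is a local martingale, $\E[(X^*_\infty)^p]=\beta n$ and $\E[H_\infty^p]\le p^p(n+1)$. For any $u,R>0$, rescaling space and time gives a pair $(X,H)$ on $[0,R]$ with
\[
\alpha_2\|H_R\|_p=u,\qquad\E[(X_R^*)^p]\ge\beta u^p\,\tfrac{n}{n+1}.
\]

Now let $\eta\equiv1$ and $A_t=t$. On an independent $\F_0$-measurable event of probability $\delta$, use $\delta^{-1/p}(X,H)$. On its complement, let $H=0$ and $X_t=t$ up to time $R-\eps$, followed by a gamble of duration $\eps$. Then $\Anosup$ holds, $H$ is predictable and $\alpha_2\|H_R\|_p=u$. Letting $n\to\infty$ and $\delta,\eps\downarrow0$, we obtain
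\[
\liminf\E[(X_R^*)^p]\ge\beta(u^p+R^p).
\]
For $u=R$ the right-hand side is $2^{1-p}\beta\Phi_R(u)^p$, so Theorem~\ref{thm:concave} b) is sharp. For small $R/u$ it exceeds $\beta\Phi_{\beta R}(u)^p=\beta(u+\beta R)^p$. So the second estimate of Theorem~\ref{thm:concave} a) also needs a factor greater than $1$.
\end{example}

\end{document}
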